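\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator\rk{rk}
\DeclareMathOperator\im{im}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\diag{diag}
\DeclareMathOperator\spa{span}

\begin{document}

\title{Albert's problem up to dimension twelve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Albert's problem asks whether every finite-dimensional commutative power-associative nilalgebra is solvable. An affirmative answer is known up to dimension 9. We prove solvability up to dimension 12 over every field of characteristic zero, independently of the known low-dimensional cases. The proof rests on restrictions which a simple nilalgebra of this kind must satisfy in any dimension. Every non-zero linear combination of the components of the squaring map is a quadratic form of rank at least 5, every proper subalgebra has codimension at least 5, and the highest non-zero powers fill a variety of dimension at least 6. We also bound the nilindex of such an algebra of dimension $n$ by $n-6$ and by $\frac23(n+1)$. The problem in arbitrary dimension remains open.
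\end{abstract}

\section{Introduction}

A commutative algebra $A$ is \emph{power-associative} if each of its elements generates an associative subalgebra. A finite-dimensional such algebra is a \emph{nilalgebra} if $x^{\nu} = 0$ for some $\nu$ and all $x \in A$, and the least such $\nu$ is its \emph{nilindex}. The algebra is \emph{solvable} if the sequence $A, A^2, (A^2)^2, \dots$ reaches zero. The most familiar commutative power-associative algebras are the Jordan algebras, and finite-dimensional Jordan nilalgebras are nilpotent. The question of how much of this statement survives in the larger class goes back to Albert \cite{Albert48}.

Nilpotency holds up to dimension 4 \cite{GM75}, but fails for a solvable algebra of dimension 5 found by Suttles \cite{Suttles72}. The question whether every finite-dimensional commutative power-associative nilalgebra is solvable has since been known as \emph{Albert's problem} \cite[Problem 1.1]{Dniester}. An equivalent question is whether none of these algebras is simple.

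One line of work proceeds by dimension. Solvability has been established in dimensions 5, 6, 7, 8, 9 in \cite{CP01}, \cite{CHP03}, \cite{CHJP05}, \cite{CJ09}, \cite{QG18}, respectively. Another line concerns algebras whose nilindex is close to the dimension $n$. The case $\nu \geq n-2$ has been treated in \cite{GF04}, \cite{CHJP05}, and the case $\nu = n-3$ over the complex numbers in \cite{QG17}. Linear spaces of nilpotent matrices enter these investigations through a theorem of Gerstenhaber \cite{Gerstenhaber60}, by which all multiplication operators of the algebra are nilpotent.

One may also keep only the nilpotency of the multiplication operators and drop power-associativity. In \cite{Umirbaev19} the resulting question was identified with the quadratic case of the homogeneous dependence problem for polynomial maps. It has recently been answered in the negative by Naurazbekova and Umirbaev \cite{NU26}, who constructed a simple commutative algebra of dimension 15 with nilpotent multiplication operators. Their algebra is not a nilalgebra. The account of Albert's problem in \cite{NU26} lists 9 as the largest dimension in which the answer is known.

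\medskip

In this paper we settle the dimensions 10, 11, and 12.

\begin{theorem} \label{th_main}
Every commutative power-associative nilalgebra of dimension at most 12 over a field of characteristic zero is solvable.
\end{theorem}

This is a consequence of the following result, in which the dimension is arbitrary.

\begin{theorem} \label{th_simple}
Let $A$ be a simple commutative power-associative nilalgebra of finite dimension $n$ and nilindex $\nu$ over an algebraically closed field of characteristic zero. Then the following holds:

i) for every non-zero $f \in A^*$ the quadratic form $f(x^2)$ has rank at least 5,

ii) every proper subalgebra of $A$ has codimension at least 5,

iii) the closure of the set $\{ x^{\nu-1} \,|\, x \in A \}$ has dimension at least 6,

iv) $\nu \geq 5$ and $n \geq \max(13,\ \nu+6,\ \frac32\nu-1)$.
\end{theorem}

We do not solve Albert's problem in general, and the theorem does not decide whether a simple algebra of dimension 13 or more exists.

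Each assertion of Theorem \ref{th_simple} is used in the proof of the next one. Power-associativity provides algebraic relations between the components of the power maps $x \mapsto x^k$. If a form $f(x^2)$ has small rank, then these relations involve so few polynomials that they can be solved by unique factorization, and this gives i). It follows that the product of $A$ cannot be too degenerate on a subspace of small codimension. We apply this to the linear span of a fibre of the map $x \mapsto x^{\nu-1}$ and find that the derivative of this map has large rank. On the other hand, the derivative satisfies operator identities which keep its rank well below $n$.

The only result on nilalgebras which we use without proof is the theorem of Gerstenhaber. Several of the underlying ideas come from elsewhere. The map $x \mapsto x+x^{\nu-1}$ is a quasi-translation. The study of such maps through the image and the fibres of their non-linear part goes back to Gordan and Noether \cite{GN76}, see also \cite{deBondt06}. That a relation between quadratic forms forces a linear combination of small rank is a principle familiar from \cite{AH12}. Our use of spaces of nilpotent matrices acting on a quotient by a subalgebra is in the spirit of \cite{CHJP05}, \cite{QG17}.

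The paper is organized in the following way. Section \ref{sec_prelim} collects the identities we need. In Section \ref{sec_forms} we bound the rank of the forms $f(x^2)$ from below. Section \ref{sec_subspaces} deals with subalgebras and annihilators of small codimension. In Section \ref{sec_top} we study the highest power map, and in Subsection \ref{subs_proofs} we prove the two theorems.

\section{Power-associative nilalgebras} \label{sec_prelim}

In this section we fix the notation and derive the basic identities. Up to the proof of Theorem \ref{th_main}, the ground field $\mathbb K$ is algebraically closed of characteristic zero, and $A$ is a commutative power-associative nilalgebra of finite dimension $n > 0$ over $\mathbb K$.

\begin{definition}
The algebra $A$ is called \emph{perfect} if $A^2 = A$. It is called \emph{simple} if it is perfect and has no ideals except $0$ and $A$.
\end{definition}

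\subsection{Multiplication operators}

We write $L_y$ for the operator of multiplication by $y \in A$.

\begin{theorem}[\cite{Gerstenhaber60}] \label{th_Engel}
In a commutative nilalgebra of bounded nilindex over a field of characteristic zero all operators $L_y$ are nilpotent.
\end{theorem}

Fix $x \in A$. Let $M_k$ be the derivative at $x$ of the $k$-th power map, and put
\[ L_k = L_{x^k}, \qquad a = L_1, \qquad b = L_2.
\]
We have $M_1 = I$, and differentiation of the identity $x^ix^j = x^{i+j}$ gives
\begin{equation} \label{leibniz}
M_{i+j} = L_iM_j + L_jM_i, \qquad i,j \geq 1.
\end{equation}
In particular, $M_2 = 2a$ and
\begin{equation} \label{recursion}
L_k = M_{k+1} - aM_k, \qquad M_{k+2} = bM_k + 2L_ka.
\end{equation}
From these relations we obtain successively
\begin{equation} \label{low}
\begin{aligned}
M_3 &= b + 2a^2, & M_4 &= 4ba, \\
L_3 &= 4ba - ab - 2a^3, \qquad & M_5 &= b^2 + 10ba^2 - 2aba - 4a^4.
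\end{aligned}
\end{equation}

\subsection{Invariant polynomials}

Let $D$ be the derivation of the ring of polynomials on $A$ which takes the derivative at $x$ in the direction $x^2$. For $\lambda \in A^*$ put $\lambda_{(k)}(x) = \lambda(x^k)$. A computation in the associative subalgebra generated by $x$ shows that
\begin{equation} \label{Dpower}
D\lambda_{(k)} = k\lambda_{(k+1)}.
\end{equation}
Hence every polynomial is annihilated by some power of $D$. We call a polynomial $p$ \emph{invariant} if $Dp = 0$. The first assertion of the next lemma is a standard property of locally nilpotent derivations \cite{Freudenburg}.

\begin{lemma} \label{lem_inv}
Every factor of a non-zero invariant polynomial is invariant. If $A$ is perfect, then $\lambda_{(2)} \not= 0$ for all non-zero $\lambda \in A^*$, and no non-zero linear form is invariant.
\end{lemma}

\begin{proof}
For $p \not= 0$ let $\delta(p)$ be the largest $k$ such that $D^kp \not= 0$. By the Leibniz rule $\delta(pq) = \delta(p) + \delta(q)$, which yields the first assertion. If $D\lambda = \lambda_{(2)} = 0$, then $\lambda$ vanishes on $A^2$. This yields the second one.
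\end{proof}

By a \emph{pair} we shall mean a row $\beta = (\beta_1,\beta_2)$ of homogeneous polynomials of the same degree. It is \emph{primitive} if it is non-zero and its entries have no non-constant common factor. We put $\beta \wedge u = \beta_1u_2 - \beta_2u_1$, and denote by $\alpha \otimes \beta$ the $2 \times 2$ matrix with entries $\alpha_i\beta_j$. Unique factorization has the following two consequences. If $\beta$ is primitive and $\beta \wedge u = 0$, then $u$ is a polynomial multiple of $\beta$. Every $2 \times 2$ matrix of rank 1 whose entries are homogeneous polynomials of the same degree equals $p\,\alpha \otimes \beta$ for a homogeneous polynomial $p$ and primitive pairs $\alpha,\beta$.

\section{Quadratic forms defined by the product} \label{sec_forms}

In this section we assume that $A$ is perfect. For $f \in A^*$ consider the symmetric bilinear form $B_f(x,y) = f(xy)$. Let $s \geq 1$ be the minimum of $\rk B_f$ over all $f \not= 0$. We call $f$ \emph{minimal} if $\rk B_f = s$.

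Let $f$ be minimal, let $V$ be the quotient of $A$ by the kernel of $B_f$, and let $R$ be the non-degenerate form induced by $B_f$ on $V$. Denote by $v_k(x)$ the class of $x^k$ in $V$. Then $v_k$ is a homogeneous polynomial map of degree $k$, and
\begin{equation} \label{gram}
R(v_i,v_j) = f_{(i+j)}, \qquad Dv_k = kv_{k+1}.
\end{equation}
By Lemma \ref{lem_inv} the $s$ components of $v_2$ are linearly independent over $\mathbb K$.

\begin{lemma} \label{lem_descent}
If $f$ is minimal, then $f_{(4)} \not= 0$. In particular, the nilindex of $A$ is at least 5.
\end{lemma}

\begin{proof}
Suppose that $f(x^2x^2) = 0$ identically. Differentiating, we get $f(x^2(xy)) = 0$ for all $x,y$. Choose $x_0$ with $v_2(x_0) \not= 0$, and consider the non-zero linear form $g = B_f(x_0^2,\cdot)$. If $v_2(x)$ is a non-zero multiple of $v_2(x_0)$, then $g(xy) = 0$ for all $y$, i.e., $x$ lies in the kernel of $B_g$. These elements $x$ form a non-empty fibre of a morphism from an open subset of $A$ to the projective space of $V$. This fibre has dimension at least $n-(s-1)$. Hence $\rk B_g \leq s-1$, a contradiction.
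\end{proof}

\begin{theorem} \label{th_rank}
Let $A$ be perfect. Then $\rk B_f \geq 5$ for every non-zero $f \in A^*$.
\end{theorem}

\begin{proof}
Suppose that $s \leq 4$, and let $f$ be minimal. Let $j$ be the largest index such that $f_{(j)} \not= 0$. By Lemma \ref{lem_descent} we have $j \geq 4$. By \eqref{gram} the Gram matrix of $v_1,\dots,v_{j-1}$ has the entry $f_{(j)}$ along its anti-diagonal and zeros below it. Over the field of rational functions these vectors are therefore linearly independent and span a non-degenerate subspace. Thus $3 \leq j-1 \leq s \leq 4$. The orthogonal complement of this subspace is non-degenerate, has dimension at most 1, and contains the isotropic vector $v_j$. It follows that $v_j = 0$, and the components of $v_{j-1}$ are invariant.

We identify $V$ with the space of $2 \times 2$ matrices if $s = 4$, and of symmetric $2 \times 2$ matrices if $s = 3$, in such a way that $R(X,X) = \det X$. For a matrix $X$ with rows $X_1,X_2$ and a pair $\alpha$ put $X^{\alpha} = \alpha_1X_2 - \alpha_2X_1$. Then
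\begin{equation} \label{polar}
2R(X,\alpha \otimes \beta) = \beta \wedge X^{\alpha}.
\end{equation}
We consider the two possible values of $j$ separately.

\medskip

1. $j = 4$. Then $\det v_3 = 0$, and $v_3 = p\,\alpha \otimes \beta$ with primitive $\alpha,\beta$. By Lemma \ref{lem_inv} none of $p,\alpha,\beta$ has degree 1. Hence one of them has degree 3 and the other two are constant. Moreover, $R(v_2,\alpha \otimes \beta) = 0$, because $f_{(5)} = 0$. If both $\alpha,\beta$ are constant, this is a linear relation between the components of $v_2$, which is impossible. Otherwise $v_3$ is not symmetric, so $s = 4$, and after a transposition $\alpha$ is constant and $\beta$ has degree 3. By \eqref{polar} the quadratic pair $v_2^{\alpha}$ is a polynomial multiple of $\beta$. It must then vanish, which is again a linear relation between the components of $v_2$.

\medskip

2. $j = 5$. Then $s = 4$, and $v_3,v_4$ span a totally isotropic plane. These two matrices thus have rank 1 and share their column space or their row space. After a transposition we have
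\[ v_3 = \alpha \otimes \gamma, \qquad v_4 = \alpha \otimes \beta, \qquad \gamma \wedge \beta \not= 0,
\]
where $\alpha$ is a primitive pair and $\beta,\gamma$ are pairs. By Lemma \ref{lem_inv} the entries of $\alpha,\beta$ are invariant, and hence $D\gamma = 3\beta$. The degree of $\alpha$ cannot be 1. Nor can it be 3, since then $\gamma$ would be constant and $\beta = 0$. Put $w = v_1^{\alpha}$, $u = v_2^{\alpha}$. Then $Dw = u$ and $Du = 2v_3^{\alpha} = 0$. By virtue of \eqref{polar} the relations $R(v_2,v_4) = 0$, $R(v_2,v_3) = R(v_1,v_4)$, $R(v_2,v_2) = R(v_1,v_3)$ become
\begin{equation} \label{three}
\beta \wedge u = 0, \qquad \gamma \wedge u = \beta \wedge w, \qquad 2\det v_2 = \gamma \wedge w.
\end{equation}

2.1. $\deg\alpha = 0$. We may assume $\alpha = (1,0)$. Then $u$ is the second row of $v_2$, and we denote the first row by $q$. The entries of $u$ are linearly independent invariant quadratic forms. They have no linear factors by Lemma \ref{lem_inv}, so $u$ is primitive. The three relations \eqref{three} now give in turn
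\[ \beta = pu, \qquad \gamma + pw = \ell u, \qquad 2q + \ell w = \kappa u,
\]
where $p$ is a quadratic form, $\ell$ a linear form, and $\kappa$ a constant. The non-trivial linear combination $2q_1 - \kappa u_1 = -\ell w_1$ of the components of $v_2$ has rank at most 2. This contradicts $s = 4$.

2.2. $\deg\alpha = 2$. Then $\gamma_1,\gamma_2$ are linear forms, and they are linearly independent because $\gamma \wedge D\gamma \not= 0$. Since $\alpha_1,\alpha_2$ are coprime quadratic forms, we conclude that
\begin{equation} \label{indep}
\mbox{the four components $\alpha_i\gamma_l$ of $v_3$ are linearly independent over $\mathbb K$.}
\end{equation}
All other cases have been excluded, so \eqref{indep} holds for \emph{every} minimal linear form. We shall construct one for which it fails.

By Lemma \ref{lem_inv} the quadratic forms $\beta_l = \frac13D\gamma_l$ are linearly independent and have no linear factors, so $\beta$ is primitive. The relations \eqref{three} give in turn
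\[ u = \sigma\beta, \qquad w + \sigma\gamma = \tau\beta, \qquad 2\det v_2 = \tau\,\gamma \wedge \beta,
\]
where $\sigma$ is a quadratic form and $\tau$ a linear form. Here $\tau \not= 0$, since $\det v_2 = f_{(4)} \not= 0$. From $Du = 0$ we get $D\sigma = 0$, and applying $D$ to the second relation we get $D\tau = 4\sigma$. Hence $D^2\tau = 0$, i.e., $\tau(x^3) = 0$ for all $x$.

On the hyperplane $\tau = 0$ the matrix $v_2$ is singular. Its restriction to this hyperplane is thus zero or of the form $p'\alpha' \otimes \beta'$. Either a non-trivial linear combination of its entries vanishes there, or $\alpha',\beta'$ are both linear. In both cases there exists a non-zero $g \in A^*$ such that
\[ g_{(2)} = \ell_1\ell_2 + \tau\ell_3
\]
for some linear forms $\ell_1,\ell_2,\ell_3$. Since $s = 4$, the form $g$ is minimal and $\ell_1,\ell_2,\ell_3,\tau$ are linearly independent. Therefore $\tau$ vanishes on the kernel of $B_g$. But then $\tau(x^3) = 0$ contradicts property \eqref{indep} of $g$. This completes the proof.
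\end{proof}

\section{Subspaces of small codimension} \label{sec_subspaces}

We now study the restriction of the product to a subspace $Y \subset A$ of codimension $k$. Let $Y^{\perp} \subset A^*$ be the space of linear forms vanishing on $Y$. For $\lambda \in Y^{\perp}$ let $q_{\lambda}$ be the quadratic form $y \mapsto \lambda(y^2)$ on $Y$. Thus $Y$ is a subalgebra if and only if all $q_{\lambda}$ vanish.

\begin{lemma} \label{lem_estimate}
Let $\lambda \in Y^{\perp}$ be non-zero, and suppose that $q_{\lambda} = 0$. Let $d$ be the dimension of the space $\{ \lambda \circ L_y \,|\, y \in Y \}$. Then $d \leq k-1$ and $\rk B_{\lambda} \leq k-1+d$.
\end{lemma}

\begin{proof}
The space $E = \{ \lambda \circ L_x \,|\, x \in A \}$ has dimension $\rk B_{\lambda}$. By Theorem \ref{th_Engel} it does not contain $\lambda$, and hence $\dim(E \cap Y^{\perp}) \leq k-1$. Since $q_{\lambda} = 0$, we have $\lambda \circ L_y \in E \cap Y^{\perp}$ for all $y \in Y$, which gives the first inequality. The restriction map $E \to Y^*$ has kernel $E \cap Y^{\perp}$, and its rank equals $d$ by the symmetry of $B_{\lambda}$. This gives the second inequality.
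\end{proof}

\begin{corollary} \label{cor_indep}
Let $A$ be perfect and $k \leq 3$. Then $q_{\lambda} \not= 0$ for every non-zero $\lambda \in Y^{\perp}$.
\end{corollary}

\begin{proof}
Otherwise $\rk B_{\lambda} \leq 2k-2 \leq 4$, contrary to Theorem \ref{th_rank}.
\end{proof}

\subsection{Subalgebras}

In order to exclude subalgebras of codimension 4 we need a lemma on matrices. We denote the matrix units by $E_{ij}$.

\begin{lemma} \label{lem_four}
Let ${\cal N}$ be a linear space of nilpotent $4 \times 4$ matrices. Suppose that it contains $a = E_{12}+E_{23}+E_{34}$, a matrix $b$, and the matrix $4ba-ab-2a^3$. Then $N_{41} = N_{42} = 0$ for all $N \in {\cal N}$.
\end{lemma}

\begin{proof}
For $N \in {\cal N}$ and $i \geq 1$ we have $\tr(a+tN)^{i+1} = 0$ for all $t$, and hence $\tr(a^iN) = 0$. For $i = 3,2$ this reads $N_{41} = 0$, $N_{31} + N_{42} = 0$.

Assign the weight $j-i$ to $E_{ij}$, and let ${\cal N}_0$ be spanned by the lowest weight components of the non-zero elements of ${\cal N}$. Conjugation with $\diag(t^{-1},\dots,t^{-4})$ multiplies $E_{ij}$ by $t^{j-i}$. Hence every element of ${\cal N}_0$ is a limit of conjugates of elements of ${\cal N}$ as $t \to 0$, and is nilpotent.

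Suppose that $N_{42} \not= 0$ for some $N \in {\cal N}$. Then ${\cal N}_0$ contains $a$ and $F = E_{31}-E_{42}$. It has no non-zero element of weight $-3$ or $0$, and its elements of weight $-2$ are the multiples of $F$. For an element $G \in {\cal N}_0$ of one of the remaining weights we have the following restrictions.

\begin{itemize}
\item If $G = gE_{14}$, then $\det(a+F+G) = g$, and hence $G = 0$.
\item If $G = g_1E_{13}+g_2E_{24}$, then $(F+G)^2 = \diag(g_1,-g_2,g_1,-g_2)$, and hence $G = 0$.
\item If $G = g_1E_{12}+g_2E_{23}+g_3E_{34}$, then $\tr(a+F+tG)^3 = 3t(1+tg_2)(g_1-g_3)$, and hence $g_1 = g_3$.
\item If $G = g_1E_{21}+g_2E_{32}+g_3E_{43}$, then $\det(a+G) = g_1g_3$, and hence $g_1g_3 = 0$.
\end{itemize}

We have $b \not= 0$, because $a^3 = E_{14} \not\in {\cal N}$. Let $G$ be the lowest weight component of $b$. Its weight is $1$, $-1$, or $-2$. Therefore $G' = 4Ga-aG$ is either zero or the lowest weight component of $4ba-ab-2a^3$, and $G' \in {\cal N}_0$.

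If $G$ has weight 1, then $G' = (4g_1-g_2)E_{13} + (4g_2-g_3)E_{24}$ must vanish. Together with $g_1 = g_3$ this gives $G = 0$. If $G$ has weight $-1$, then $G' = \diag(-g_1,4g_1-g_2,4g_2-g_3,4g_3)$ must vanish, and again $G = 0$. If $G$ has weight $-2$, then $G'$ is a non-zero multiple of $-E_{21}+5E_{32}-4E_{43}$, which violates the last restriction. In each case we have a contradiction.
\end{proof}

\begin{theorem} \label{th_subalgebra}
Let $A$ be perfect. Then every proper subalgebra of $A$ has codimension at least 5.
\end{theorem}

\begin{proof}
Let $Y$ be a subalgebra of codimension $1 \leq k \leq 4$. The operators $L_y$, $y \in Y$, induce a linear space ${\cal N}$ of nilpotent operators on $A/Y$. It suffices to find a non-zero linear form $\lambda$ on $A/Y$ such that $\dim\lambda{\cal N} \leq 1$. Indeed, then $\rk B_{\lambda} \leq k \leq 4$ by Lemma \ref{lem_estimate}, contrary to Theorem \ref{th_rank}. Note that $\lambda \not\in \lambda{\cal N}$ for every $\lambda \not= 0$.

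We may assume ${\cal N} \not= 0$. Let $p \geq 2$ be the least number such that $N^p = 0$ for all $N \in {\cal N}$. Choose $y \in Y$ which induces an operator $a \in {\cal N}$ with $a^{p-1} \not= 0$, and a linear form $\mu$ such that $\lambda = \mu \circ a^{p-1} \not= 0$. The term linear in $t$ of the identity $(a+tN)^p = 0$ shows that $a^{p-1}N$ vanishes on $\ker a$ for all $N \in {\cal N}$. Hence both $\lambda$ and $\lambda{\cal N}$ vanish on $\ker a$, and $\dim\lambda{\cal N} \leq \rk a - 1$.

It remains to consider the case $\rk a = 3$. Then $k = 4$, and $a = E_{12}+E_{23}+E_{34}$ in a suitable basis. Let $b \in {\cal N}$ be induced by $y^2$. By \eqref{low} the element $y^3 \in Y$ induces $4ba-ab-2a^3$, so Lemma \ref{lem_four} applies. The form $\lambda$ is a multiple of the last coordinate, and $\lambda{\cal N}$ lies in the span of the last two coordinates. As it does not contain $\lambda$, its dimension is at most 1.
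\end{proof}

\subsection{Annihilators}

The next lemma treats the opposite situation, in which the forms $q_{\lambda}$ are far from being dependent.

\begin{lemma} \label{lem_ideal}
Let $\lambda_1,\dots,\lambda_k$ be a basis of $Y^{\perp}$ and put $q_i = q_{\lambda_i}$. Suppose that a relation $\sum_i \ell_iq_i = 0$ with linear forms $\ell_i$ on $Y$ is possible only if all $\ell_i$ vanish. If $u \in A$ satisfies $uY = 0$, then $uA$ is an ideal. If moreover $A$ is simple, then $u = 0$.
\end{lemma}

\begin{proof}
Put $W = uA$ and write $xu = \sum_i \lambda_i(x)w_i$, where $w_1,\dots,w_k$ span $W$. By the formula for $L_3$ in \eqref{low} we have
\begin{equation} \label{xxxu}
4x^2(xu) - x(x^2u) - 2x(x(xu)) = x^3u \in W
\end{equation}
for all $x \in A$. For $x = y \in Y$ this yields $\sum_i q_i(y)\,yw_i \in W$. Every linear form on $A/W$ turns this into a relation $\sum_i \ell_iq_i = 0$. Hence $yw_i \in W$ for all $i$, i.e., $YW \subset W$.

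Now differentiate \eqref{xxxu} at $y \in Y$ in an arbitrary direction $v \in A$. Using $yu = 0$ and $YW \subset W$, we obtain $4y^2(vu) - v(y^2u) \in W$. Thus the inclusion
\begin{equation} \label{four_one}
4v'(vu) - v(v'u) \in W
\end{equation}
holds for $v' = y^2$, and it also holds for $v' \in Y$. Since the $q_i$ are linearly independent, $Y$ and the squares of its elements span $A$. Therefore \eqref{four_one} holds for all $v,v' \in A$. Combining it with the inclusion obtained by exchanging $v$ and $v'$, we get $15v'(vu) \in W$. Hence $W$ is an ideal.

By Theorem \ref{th_Engel} we have $W \not= A$. If $A$ is simple, then $W = 0$, and $\mathbb Ku$ is an ideal with zero product. Thus $u = 0$.
\end{proof}

\section{The highest power map} \label{sec_top}

In this section $A$ is simple of nilindex $\nu$, and we put $r = \nu-1$. By Lemma \ref{lem_descent} we have $r \geq 4$. We shall bound the rank of the derivative $M_r$ first from below and then from above.

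\subsection{Fibres}

\begin{theorem} \label{th_fibre}
The closure of $\{ x^r \,|\, x \in A \}$ has dimension at least 6. Equivalently, $\rk M_r \geq 6$ at a generic point of $A$.
\end{theorem}

\begin{proof}
The two assertions are equivalent because the characteristic is zero. Suppose that they fail. The set in question is a cone, so the morphism $x \mapsto \mathbb Kx^r$ from $\{ x \,|\, x^r \not= 0 \}$ to the projective space of $A$ has an image of dimension at most 4. Choose $z = x_0^r \not= 0$, and let $X \subset A$ be the closure of an irreducible component of the fibre over $\mathbb Kz$. Then $X$ has codimension at most 4. Let $Y = \spa X$, and let $k$ be the codimension of $Y$.

From $x^{r+1} = 0$ we get $zY = 0$. Moreover, $(x+tx^2)^r = x^r$ for all $t \in \mathbb K$. If a point $x$ of the fibre lies on the chosen component and on no other one, then the whole line $x+\mathbb Kx^2$ therefore lies in $X$, and $x^2 \in Y$. Such points are dense in $X$. Hence all forms $q_{\lambda}$, $\lambda \in Y^{\perp}$, vanish on $X$.

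We claim that $Y$ satisfies the hypothesis of Lemma \ref{lem_ideal}. If $X = Y$, then $Y$ is a subalgebra. By Theorem \ref{th_subalgebra} we then have $k = 0$, and the hypothesis is void. Let now $X \not= Y$. Then $k \leq 3$, and by Corollary \ref{cor_indep} we have $q_{\lambda} \not= 0$ for all non-zero $\lambda \in Y^{\perp}$. Each of these forms is irreducible, because it vanishes on the irreducible variety $X$, which spans $Y$. If $k = 3$, then $X$ is a hypersurface in $Y$, and it cannot lie on two non-proportional irreducible quadrics. Hence $k \leq 2$. But one non-zero quadratic form, or two coprime ones, admit no non-trivial relation with linear coefficients. This proves our claim.

Lemma \ref{lem_ideal} now gives $z = 0$, a contradiction.
\end{proof}

Fix $x \in A$ such that $x^r \not= 0$ and $\rk M_r \geq 6$. The subalgebra $S = \spa\{x,\dots,x^r\}$ has dimension $r$ and is invariant under all $L_k$ and $M_k$.

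\begin{corollary} \label{cor_five}
The operator induced by $M_r$ on $A/S$ has rank at least 5.
\end{corollary}

\begin{proof}
It suffices to show that $S \cap \im M_r \subset \mathbb Kx^r$. Suppose that $M_ry \in S \setminus \mathbb Kx^r$. Then $L_kM_ry = \mu x^r$ for some $k \geq 1$ and $\mu \not= 0$. Since $M_{k+r} = 0$, relation \eqref{leibniz} gives $(M_ky)\,x^r = -\mu x^r$. Thus multiplication by $M_ky$ has a non-zero eigenvalue, contrary to Theorem \ref{th_Engel}.
\end{proof}

\subsection{Operators on the quotient}

In this subsection $a,b,L_k,M_k$ denote the operators induced on $A/S$. They still satisfy \eqref{leibniz}--\eqref{low}, the operator $a$ is nilpotent, and $M_k = 0$ for $k > r$. We put
\[ c = \dim A/S = n-r, \qquad M = M_r.
\]
By Corollary \ref{cor_five} we have $\rk M \geq 5$. From \eqref{recursion} and $M_{2r} = 2L_rM_r$ we obtain
\begin{equation} \label{top}
L_r = -aM, \qquad bM = 2aMa, \qquad aM^2 = 0.
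\end{equation}

\begin{lemma} \label{lem_general}
We have $2c \geq r+1$ and $c \geq 7$. If $r$ is even, then $c \geq 8$. Moreover, $M^4 = 0$.
\end{lemma}

\begin{proof}
With $L_0 = I$, $M_0 = 0$ relation \eqref{leibniz} holds for all $i,j \geq 0$. Choose a vector $y$ and a linear form $\varphi$ such that $\varphi(My) \not= 0$. The matrix with entries $\varphi(M_{i+j}y)$, $0 \leq i,j \leq r$, is anti-triangular and invertible. By \eqref{leibniz} it equals $P+P^T$, where the matrix $P$ with entries $\varphi(L_iM_jy)$ has rank at most $c$. Hence $r+1 \leq 2c$.

By \eqref{recursion} we have $M_{2i} = 0$ and $M_{2i+1} = b^i$ on $\ker a$, and by \eqref{top} we have $\im M^2 \subset \ker a$. If $r$ is even, it follows that $M^3 = 0$. Then $M$ has at least $c/3$ Jordan blocks, and $5 \leq \rk M \leq \frac23c$ gives $c \geq 8$. If $r = 2i+1$, then
\[ M^4 = b^iM^3 = 2b^{i-1}aMaM^2 = 0,
\]
and $5 \leq \rk M \leq \frac34c$ gives $c \geq 7$.
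\end{proof}

For the two smallest values of $r$ these bounds can be improved by one.

\begin{lemma} \label{lem_r4}
If $r = 4$, then $c \geq 9$.
\end{lemma}

\begin{proof}
Suppose that $c = 8$. Then $\dim\ker M \leq 3$ and $\rk M^2 \geq 2$. Since $\im M^2 \subset \ker a$, the operator $a$ has at least two Jordan blocks. We have $M = 4ba$, and the relations $M_5 = 0$ and $bM = 2aMa$ read
\begin{equation} \label{r4}
b^2 = 2aba - 10ba^2 + 4a^4, \qquad b^2a = 2aba^2.
\end{equation}
Comparing them, we get $5ba^3 = 2a^5$. Therefore
\[ \ker a + a^2(\ker a^5) \subset \ker M.
\]
A Jordan block of $a$ contributes 1 to the dimension of the left-hand side if its size is at most 3, it contributes 2 if its size is 4, and 3 if its size is at least 5. The sum of the contributions is at most 3, there are at least two blocks, and the sum of their sizes is 8. This is possible only if all blocks have size at most 3. Hence $a^3 = 0$.

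Now $L_3 = 4ba-ab$ and $L_4 = -4aba$. From $M_6 = 2L_3M_3 = 0$ and \eqref{r4} we get
\[ 4bab = ab^2 + 2aba^2 = 2a^2ba - 8aba^2.
\]
With $Q = a^2ba^2$ it follows that $4baba = 2Q$ and $abab = -2Q$, while $ab^2a = 2Q$ by \eqref{r4}. Thus
\[ 0 = M_7 = L_3M_4 + L_4M_3 = 4(4baba - ab^2a - abab) = 8Q.
\]
But then $M^2 = 16baba = 0$, contradicting $\rk M^2 \geq 2$.
\end{proof}

\begin{lemma} \label{lem_r5}
If $r = 5$, then $c \geq 8$.
\end{lemma}

\begin{proof}
Suppose that $c = 7$. Since $M^4 = 0$ and $\rk M \geq 5$, the operator $M$ has two Jordan blocks, of sizes 4 and 3. Hence
\[ \ker M \subset \im M^2 \subset \ker a.
\]
By \eqref{recursion} the relation $M_6 = 0$ reads $Ma = 4aba^2 - 2b^2a$. On the other hand, $Ma = b^2a + 10ba^3 - 2aba^2 - 4a^5$ by \eqref{low}. Eliminating $b^2a$, we obtain
\[ 3Ma = (20b - 8a^2)a^3.
\]
If $a^3y = 0$, then we thus have $ay \in \ker M \subset \ker a$. Hence $\ker a^3 = \ker a^2$, and $a^2 = 0$ because $a$ is nilpotent. It follows that $Ma = 0$, and $bM = 0$ by \eqref{top}. Therefore both $a$ and $b$ have rank at most 2. But then $M = b^2 - 2aba$ has rank at most 4, a contradiction.
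\end{proof}

\subsection{Proofs of the main results} \label{subs_proofs}

\begin{proof}[Proof of Theorem \ref{th_simple}]
Assertions i), ii), iii) are Theorems \ref{th_rank}, \ref{th_subalgebra}, \ref{th_fibre}, respectively, and $\nu \geq 5$ by Lemma \ref{lem_descent}. We have $n = r+c = \nu-1+c$, so Lemma \ref{lem_general} yields $n \geq \nu+6$ and $n \geq \frac32\nu-1$. For $r \geq 6$ the same lemma gives $n \geq 14$. For $r = 4$ and $r = 5$ we have $n \geq 13$ by Lemmas \ref{lem_r4} and \ref{lem_r5}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
Let $A$ be a commutative power-associative nilalgebra of dimension $n \leq 12$ over a field of characteristic zero. It satisfies the identities $x^ix^j = x^{i+j}$ and $x^{n+1} = 0$. As the field is infinite, they remain valid over its algebraic closure. The sequence $A,A^2,(A^2)^2,\dots$ commutes with extension of scalars, so we may assume that the field is algebraically closed.

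If $A$ is not solvable, then this sequence stabilizes at a non-zero perfect subalgebra. Its quotient by a maximal proper ideal is a simple commutative power-associative nilalgebra of dimension at most 12. This contradicts assertion iv) of Theorem \ref{th_simple}.
\end{proof}

\begin{remark}
The same argument shows that a non-solvable algebra of dimension 13, if one exists, is simple and has nilindex 5 or 6.
\end{remark}

\end{document}
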